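\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{DefinitionNoNumber}{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A geometric characterization of non-scattering obstacles}
\author{Claude}
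\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which shapes of penetrable obstacles can fail to scatter, in any dimension and with no regularity assumption on the boundary. An obstacle carries a real continuous contrast that does not scatter a plane wave if and only if, at every small scale, its complement is close to an ellipsoid or lies in a thin slab. The same condition is necessary and sufficient for every real incident wave to be non-scattering for some continuous contrast. It also characterizes the coincidence sets of the obstacle problem with continuous positive right hand side. For a single real wave, which may vanish on the boundary, we show that blow-ups give the only obstruction for planar or Lipschitz obstacles. For bounded positive contrasts we obtain a characterization by harmonic measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

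Some penetrable obstacles can leave an incident wave undisturbed, while for others the shape alone forces scattering. The purpose of this article is to find the geometric condition that separates the two kinds. We use the setting of Salo and Shahgholian \cite{SS21}.

Fix $n \geq 2$ and a frequency $\lambda \geq 0$. A \emph{solid domain} is a bounded connected open set $D \subset \mR^n$ with $\mathrm{int}(\ol{D}) = D$ and with $\mR^n \setminus \ol{D}$ connected. A \emph{contrast} is a real function $h \in L^{\infty}(\mR^n)$ whose absolute value is bounded away from zero near $\p D$. An \emph{incident wave} is a solution $u_0$ of $(\Delta + \lambda^2) u_0 = 0$ near $\ol{D}$, possibly complex valued, which is not identically zero in $D$.

\begin{DefinitionNoNumber}
The contrast $h$ \emph{does not scatter} $u_0$ if there is $w \in H^2(\mR^n)$ with
\begin{equation} \label{ns}
(\Delta + \lambda^2 + h \chi_D) w = -h \chi_D u_0 \text{ in $\mR^n$}, \qquad w = 0 \text{ in $\mR^n \setminus \ol{D}$}.
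\end{equation}
\end{DefinitionNoNumber}

The total wave $u_0 + w$ then agrees with $u_0$ outside the obstacle. For solid domains \eqref{ns} is equivalent to the vanishing of the far field pattern, and to the invisibility of $h \chi_D$ in the corresponding boundary measurement \cite[Section 1]{SS21}. The main question of \cite{SS21} can be put as follows.

\begin{quote}
Which obstacles $D$ carry a contrast that fails to scatter some incident wave?
\end{quote}

Some restriction on $h$ is needed, since a contrast that changes sign wildly can hide any obstacle (Remark \ref{rem_sign}). We consider the two most basic restrictions: $h$ is continuous, or $h$ is positive near $\p D$.

It was shown in \cite{SS21} that such contrasts exist for real-analytic boundaries, apart from exceptional frequencies, and for quadrature domains when $\lambda = 0$. In the other direction, if $h$ is Dini continuous, then at a boundary point where $u_0 \neq 0$ either $\p D$ is $C^1$ or the complement of $D$ is thin. This leaves a wide gap, and in particular it does not tell which thin complements occur. We give conditions that are both necessary and sufficient.

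\subsection{Main results}

Throughout the article we write
\[
K = \mR^n \setminus D, \qquad \delta(x) = \dist(x,K).
\]
An \emph{ellipsoid} is the image of the closed unit ball under an invertible affine map.

\begin{DefinitionNoNumber}
The set $K$ is \emph{asymptotically ellipsoidal} if for every $\eps > 0$ there is $r_0 > 0$ so that whenever $z \in \p D$ and $0 < r < r_0$, at least one of the following holds:
\begin{enumerate}
\item[(i)] there is an ellipsoid $E$ with $\abs{\delta(x) - \dist(x,E)} \leq \eps r$ for all $x \in B(z,r)$;
\item[(ii)] $K \cap B(z,r)$ lies within distance $\eps r$ of a hyperplane.
\end{enumerate}
\end{DefinitionNoNumber}

The ellipsoids may have any size and eccentricity, and no compatibility is required between different points or scales.

\begin{Theorem} \label{thm_main}
Let $D$ be a solid domain and let $\lambda \geq 0$. The following are equivalent.
\begin{enumerate}
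\item[(a)] $K$ is asymptotically ellipsoidal.
\item[(b)] Some continuous contrast does not scatter some incident wave that has no zeros on $\p D$.
\item[(c)] For every plane wave $e^{i \lambda x \cdot \xi}$, $\abs{\xi} = 1$, there is a continuous contrast that does not scatter it.
\item[(d)] For every real incident wave there is a continuous contrast that does not scatter it.
\end{enumerate}
In {\rm (c)} and {\rm (d)} one may prescribe $h|_{\p D}$ to be any real continuous function $h_0$ without zeros.
\end{Theorem}

The contrast in (c) is real although the wave is complex, so the medium has neither absorption nor gain. If $\lambda > 0$ and $h_0 > -\lambda^2$, the proofs give a positive refractive index $1 + h/\lambda^2$. In (d) the wave may vanish on $\p D$ to any finite order, and $\lambda^2$ may be a Dirichlet eigenvalue.

Every $C^1$ domain satisfies (a), since a half space is a limit of balls. The condition is more informative at singular points. Suppose that $D \subset \mR^3$ is $C^1$ except for an inward cusp, near which $K = \{ x_3 \geq 0,\ x' \in x_3^2 \Sigma \}$ for a smooth convex body $\Sigma \subset \mR^2$. Then $D$ can be hidden from a plane wave by a continuous contrast \emph{if and only if $\Sigma$ is an ellipse} (Example \ref{ex_cusp}).

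Next we fix one real wave, which may vanish on $\p D$. A closed set $E$ is a \emph{blow-up} of $K$ if there are $z_j \in \p D$ and $r_j \to 0$ so that $(K - z_j)/r_j \to E$. Convergence of closed sets always means locally uniform convergence of their distance functions. If in addition
\[
\frac{u_0(z_j + r_j x)}{\sup_{B(z_j,r_j)} \abs{u_0}} \to H(x) \quad \text{locally uniformly},
\]
we call $(E,H)$ a blow-up of $(K,u_0)$. The limit $H$ is a nonzero harmonic polynomial. We say that $K$ is \emph{thick} if there are $s > n-2$ and $c > 0$ so that the Hausdorff content satisfies $\mathcal{H}^s_{\infty}(K \cap \ol{B}(z,r)) \geq c r^s$ for all $z \in K$ and $r > 0$. This holds with $s = n$ for Lipschitz domains. It holds with $s = 1$ for \emph{every} solid domain in the plane, because $K$ is connected.

\begin{Theorem} \label{thm_blowup}
Let $D$ be a solid domain with $K$ thick, and let $u_0$ be any real incident wave. There is a continuous contrast that does not scatter $u_0$ if and only if for every blow-up $(E,H)$ of $(K,u_0)$ there is $U \in C^1(\mR^n)$ with
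\begin{equation} \label{model}
\Delta U = H \chi_{\mR^n \setminus E}, \qquad U = \abs{\nabla U} = 0 \text{ on $E$},
\end{equation}
and $U(x) = O(\abs{x}^{\deg H + 2})$ as $\abs{x} \to \infty$.
\end{Theorem}

Thus, for continuous contrasts on such obstacles, any scattering that is forced by the shape can be detected by blowing up.

For positive contrasts that are merely bounded the answer is different. Given $x \in D$ and $M > 1$, let $p_M(x)$ be the harmonic measure at $x$ of the set $\{ \delta = M \delta(x) \}$ relative to the open set $\{ \delta(x)/M < \delta < M \delta(x) \}$. It is the probability that Brownian motion from $x$ multiplies its distance to $\p D$ by $M$ before dividing it by $M$.

\begin{Theorem} \label{thm_bounded}
Let $D$ be a solid domain, and let $u_0$ be a real incident wave with no zeros on $\p D$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some contrast that is positive near $\p D$ does not scatter $u_0$.
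\item[(b)] For some $M > 1$ one has $\liminf_{\delta(x) \to 0} p_M(x) > M^{-2}$.
\item[(c)] There are $c, C, \delta_0 > 0$ and a $C^1$ function $W$ in $\{ 0 < \delta < \delta_0 \}$ with $c \delta^2 \leq W \leq C \delta^2$ and $c \leq \Delta W \leq C$.
\end{enumerate}
\end{Theorem}

For instance, a polygon satisfies these conditions exactly when all its interior angles exceed $\pi/2$. In $\mR^n$ they hold for Lipschitz constants below $1/\sqrt{n-1}$, and this bound is sharp (Corollary \ref{cor_cones}).

We point out the limits of these results. As in \cite{SS21}, the contrast depends on the wave and is only required to be nonzero near $\p D$. We do not treat prescribed media such as constant contrasts, and we do not classify the solutions of \eqref{model} for nonconstant $H$.

\subsection{Connection to free boundary problems}

Equation \eqref{ns} is a no-sign obstacle problem with free boundary $\p D$. Our method also describes the free boundaries of the obstacle problem itself, singular points included.

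\begin{Theorem} \label{thm_obstacle}
For any bounded open set $D \subset \mR^n$ the following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is asymptotically ellipsoidal.
\item[(b)] In some neighborhood of $\p D$ there are a continuous function $f > 0$ and a $C^1$ function $W$ with $\Delta W = f \chi_D$ and $W = \abs{\nabla W} = 0$ on $K$.
\item[(c)] Condition {\rm (b)} holds with $W > 0$ in $D$, so that $\Delta W = f \chi_{\{ W > 0 \}}$.
\end{enumerate}
\end{Theorem}

The necessity of (a) is a blow-up argument. It rests on the classification of global solutions by Eberle, Figalli and Weiss \cite{EFW}, together with \cite{CKS, KM}. For constant $f$, global solutions were used in this way near singular points in \cite{ESW}. For continuous $f$, Blank \cite{Blank} proved that the regular part of the free boundary is Reifenberg vanishing and may spiral; see also \cite{BH}. Singular examples go back to \cite{Schaeffer}.

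The main contribution of this article is the converse direction, which has three ingredients. First, Dyson's formula for potentials of ellipsoids \cite{Dyson} gives local solutions, and we estimate them uniformly over all ellipsoids. Second, these are joined by a partition of unity that varies so slowly that neighboring solutions need not be close to each other. This combines the familiar logarithmic cutoff with Whitney's construction, in the spirit of the method of limit operators \cite{RRS}. Third, the resulting approximate solution is made exact. For plane waves the linearized problem has an infinite dimensional cokernel when $n \geq 3$. We overcome this with small oscillations that act through a quadratic term, an idea that originates with Nash \cite{Nash}.

\subsection{Inverse scattering}

Corner scattering was established in \cite{BPS} and extended to edges and circular cones in \cite{EH}. Free boundary methods entered the subject in \cite{CV23, SS21}. Further non-scattering domains were obtained from Helmholtz quadrature domains in \cite{KLSS}, and blow-ups at zeros of the incident wave were studied in \cite{SS25}. The surveys \cite{CV26, KSS} describe the present state of the field. The second one raises the problem of passing from global solutions to local information when the forcing term vanishes. Theorem \ref{thm_blowup} is an exact statement of this kind for continuous contrasts.

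For plane waves, Hovsepyan and Vogelius \cite{HV} showed that convex homogeneous obstacles in the plane always scatter, so it matters that $h$ may vary in Theorem \ref{thm_main}. Diao, Dong, Fei and Liu \cite{DDFL} constructed real contrasts on small regular polygons, discontinuous at the vertices, that do not scatter finitely many plane waves. They also showed that a positive contrast which does not scatter a plane wave requires convex angles larger than $2\pi/3$. Hence the wave in Theorem \ref{thm_bounded} has to be real. The separation of amplitude and phase in Section \ref{sec_plane} is a known device in the design of scattering-free media \cite{KHP}.

Theorem \ref{thm_bounded} is related to densities with the mean value property for harmonic functions \cite{HN, Aikawa, GSS}. The critical cone of Corollary \ref{cor_cones} also appears in \cite{Aikawa} and in the boundary Harnack principle of \cite{AS}.

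\subsection*{Structure of the article}

Section \ref{sec_construction} contains the local solutions and the partition of unity. Non-scattering contrasts are constructed for real waves in Section \ref{sec_zeros} and for plane waves in Section \ref{sec_plane}. The blow-up arguments of Section \ref{sec_fb} complete the proofs of Theorems \ref{thm_main}, \ref{thm_blowup} and \ref{thm_obstacle}. Theorem \ref{thm_bounded} is proved in Section \ref{sec_bounded}.

\section{Construction of free boundaries} \label{sec_construction}

In this section $D$ is any bounded open set. We fix a regularized distance $d \in C^{\infty}(D)$, so that $d \leq \delta \leq C d$ and $\abs{\nabla^l d} \leq C_l \delta^{1-l}$ \cite[Chapter VI]{Stein}. We also fix a smooth nondecreasing function $\zeta$ with $\zeta = 0$ on $(-\infty,1/4]$ and $\zeta = 1$ on $[3/4,\infty)$. The first lemma allows us to work inside $D$.

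\begin{Lemma} \label{lem_ext}
Let $w \in C^1(D)$ satisfy $\abs{w} + \delta \abs{\nabla w} \leq C \delta^2$ and $\Delta w = g \in L^{\infty}(D)$. Then the zero extension of $w$ is in $C^1(\mR^n) \cap H^2(\mR^n)$, and $\Delta w = g \chi_D$ in $\mR^n$.
\end{Lemma}

\begin{proof}
The function $\Delta(\zeta(d/\eps) w) - \zeta(d/\eps) g$ is bounded uniformly in $\eps$. It is supported in $\{ x \in D : d < \eps \}$, whose measure tends to zero. Let $\eps \to 0$ and use elliptic regularity.
\end{proof}

Given an integer $m \geq 0$, we write
\[
N_F(x,r) = \sum_{\abs{\alpha} \leq m} r^{\abs{\alpha}} \abs{\p^{\alpha} F(x)}.
\]
The important point in the next lemma is that the constant does not depend on $E$.

\begin{Lemma} \label{lem_ell}
Let $E$ be an ellipsoid and $O = \mR^n \setminus E$, or let $E$ be a hyperplane and $O = \mR^n$. Put $\rho = \dist(\,\cdot\,,E)$.
\begin{enumerate}
\item[(a)] For any polynomial $F$ of degree at most $m$ there is $U \in C^{\infty}(O)$ with $\Delta U = F$ and $\abs{U(x)} \leq C_{n,m}\, \rho(x)^2 N_F(x,\rho(x))$. If $F = 1$ then $U \geq 0$.
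\item[(b)] There is $V \in C^{\infty}(O)$ with $\Delta^2 V = 1$ and $\abs{V} \leq \rho^4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $E = \{ x_n = 0 \}$, take $V = x_n^4/24$ and
\[
U(x) = \sum_{k \geq 0} \int_0^{x_n} \frac{(x_n - t)^{2k+1}}{(2k+1)!} (-\Delta_{x'})^k F(x',t) \,dt.
\]
Now let $E = \{ \sum x_j^2/a_j^2 \leq 1 \}$. For $s \geq 0$ put
\[
g(s,x) = \sum_j \frac{x_j^2}{a_j^2+s} - 1, \qquad J(s) = \prod_j \frac{a_j}{(a_j^2+s)^{1/2}},
\]
\[
y_j(s,x) = \frac{a_j^2 x_j}{a_j^2+s}, \qquad L_s = \sum_j \frac{a_j^2}{a_j^2+s} \p_j^2, \qquad A_k(s,x) = \frac{J s^k}{4^k k!} (L_s^k F)(y).
\]
Only finitely many $A_k$ are nonzero. With $\nabla$ and $\Delta$ acting in $x$, one has $\abs{\nabla g}^2 = -4 \p_s g$ and $\Delta g = -4J'/J$.

Let $t > 0$. Completing the square in the heat kernel shows that $e^{-tg} \sum_k t^{-k} A_k$ is the solution of $4t \,\p_s \Theta = \Delta \Theta$ with initial value $e^{-tg(0,x)} F(x)$. Comparing powers of $t$ gives
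\begin{equation} \label{transport}
4 \p_s A_k + 2 \nabla g \cdot \nabla A_k + (\Delta g) A_k = \Delta A_{k-1}, \qquad A_{-1} = 0.
\end{equation}
Write $\gamma_k = (-g)^k/k!$, $\gamma_{-1} = 0$ and $I = \sum_{k \geq 0} \gamma_{k+1} A_k$. By \eqref{transport},
\[
\Delta I = \sum_{k \geq 0} \big( \gamma_{k-1} \abs{\nabla g}^2 A_k + 4 \gamma_k \p_s A_k \big) = 4 \p_s \sum_{k \geq 0} \gamma_k A_k.
\]
For $x \notin E$ let $\sigma(x) > 0$ be the root of $g(\,\cdot\,,x)$. Dyson's formula is
\[
U(x) = -\frac{1}{4} \int_0^{\sigma(x)} I(s,x) \,ds.
\]
At $s = \sigma$ we have $I = 0$, $\nabla I = -A_0 \nabla g$ and $\nabla \sigma = 4 \nabla g/\abs{\nabla g}^2$. Therefore
\[
-4 \Delta U = 4 (A_0(\sigma,x) - F(x)) - 4 A_0(\sigma,x),
\]
which means that $\Delta U = F$.

For $F = 1$ the formula reads $U_1 = \frac{1}{4} \int_0^{\sigma} J g \,ds \geq 0$. The Hessian
\[
\nabla^2 U_1 = \frac{1}{4} \int_0^{\sigma} J \,\nabla^2 g \,ds + J \frac{\nabla g \otimes \nabla g}{\abs{\nabla g}^2} \Big|_{s = \sigma}
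\]
is nonnegative and has trace one. Since $U_1$ and $\nabla U_1$ vanish on $\p E$, this gives $U_1 \leq \rho^2/2$.

Let $x^* \in E$ be the point nearest to $x$. By the Cauchy--Schwarz inequality, $x_j^2/(a_j^2+s) \leq (x_j^*)^2/a_j^2 + (x_j - x_j^*)^2/s$. Summing over $j$ yields $s g \leq \rho^2$. As $g$ is convex in $s$, for $0 < s \leq \sigma$ we obtain
\[
\abs{x-y}^2 = -s^2 \p_s g(s,x) \leq 2 s\, g(s/2,x) \leq 4 \rho^2.
\]
Hence $\abs{\gamma_{k+1} A_k} \leq C J g \,\rho^{2k} \abs{\nabla^{2k} F(y)} \leq C J g \,N_F(x,\rho)$. Thus $\abs{U} \leq C U_1 N_F(x,\rho)$, which proves (a).

For (b) take $V = \frac{1}{32} \int_0^{\sigma} s J g^2 \,ds$. Since $J \Delta(g^2) = -8 \p_s (Jg)$, an integration by parts gives $\Delta V = U_1$. Moreover $0 \leq V \leq \rho^2 U_1/8$.
\end{proof}

The local solutions will be used in the sets
\[
G(z,r,\eta) = \{ x \in B(z,r) : \delta(x) > \eta r \}, \qquad z \in \p D, \quad 0 < \eta < 1.
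\]

\begin{Lemma} \label{lem_window}
Let $K$ be asymptotically ellipsoidal. For every $\eta$ there is $r(\eta) > 0$ with the following property. If $z \in \p D$, $r \leq r(\eta)$ and $G = G(z,r,\eta)$, then there is a set $E$, which is a hyperplane or an ellipsoid disjoint from $G$, such that $\dist(\,\cdot\,,E) \leq 2 \delta$ in $G$.
\end{Lemma}

\begin{proof}
Apply the definition in $B(z,2r)$ with $\eps = \eta/4$. In case (i) we get $\delta/2 \leq \dist(\,\cdot\,,E) \leq 2\delta$ in $G$. In case (ii) we use that the points of $K$ nearest to $x \in G$ lie in $B(z,2r)$.
\end{proof}

\begin{Lemma} \label{lem_partition}
Let $r(\eta)$ be any positive function on $(0,1)$, and let $0 < \mu_0 < 1$. There are a locally finite family of nonnegative functions $\theta_{\nu} \in C^{\infty}_c(D)$, sets $G_{\nu} = G(z_{\nu},r_{\nu},\eta_{\nu})$ with $r_{\nu} \leq r(\eta_{\nu})$, and a nondecreasing function $\mu: (0,\infty) \to (0,\mu_0]$ with $\mu(0+) = 0$, such that:
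\begin{enumerate}
\item[(a)] the supports overlap at most $C$ times, $\sum \theta_{\nu} \leq 1$, and $\sum \theta_{\nu} = 1$ at all points of $D$ close enough to $\p D$;
\item[(b)] if $x \in \supp \theta_{\nu}$, then $B(x,\delta(x)/2) \subset G_{\nu}$, and at $x$ one has
\[
\delta \leq r_{\nu} + \eta_{\nu} \leq \mu(\delta), \qquad \delta^l \abs{\nabla^l \theta_{\nu}} \leq C_l \,\mu(\delta) \quad (l \geq 1).
\]
\end{enumerate}
The constants depend only on $n$ and $l$.
\end{Lemma}

\begin{proof}
We define integers $\ell_j$ and radii $r_j$, and write $\eta_j = 2^{-4\ell_j - 7}$. Take $\ell_0$ large and $r_0 \leq r(\eta_0)$ small. Put $r_{j+1} = 2^{-\ell_j} r_j$. Let $\ell_{j+1} = \ell_j + 1$ if $r_{j+1} \leq r(\eta_j/16)$, and $\ell_{j+1} = \ell_j$ otherwise. Then $\ell_j \to \infty$, $r_j \leq r(\eta_j)$ and $r_{j+4} \geq 2 \eta_j r_j$.

Choose $0 \leq \psi \in C^{\infty}_c(\mR^n)$ whose integer translates sum to one. For $j \geq 0$ and $k \in \mathbb{Z}^n$ set
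\[
\zeta_j = \zeta \Big( \frac{\log(d/r_{j+1})}{\ell_j \log 2} \Big), \qquad \theta_{j,k}(x) = (\zeta_{j+3} - \zeta_{j+2})(x) \,\psi(x/r_{j+1} - k),
\]
and discard the functions that vanish identically. The sum of the $\theta_{j,k}$ is $1 - \zeta_2$. The support of $\theta_{j,k}$ lies in $\{ r_{j+4} < d < r_{j+2} \}$ and has diameter at most $C r_{j+1}$. This gives (a).

Let $z_{j,k}$ be a point of $\p D$ nearest to this support. For large $\ell_0$ the inclusion in (b) holds with $G_{j,k} = G(z_{j,k},r_j,\eta_j)$. Differentiation gives $\delta^l \abs{\nabla^l \theta_{j,k}} \leq C_l/\ell_j$. It remains to put $\mu(t) = \sup \{ 1/\ell_j + r_j + \eta_j : r_{j+4} \leq t \}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_obstacle}, {\rm (a)} $\Rightarrow$ {\rm (c)}]
Apply Lemma \ref{lem_partition} with the function $r(\eta)$ from Lemma \ref{lem_window}. Lemma \ref{lem_ell} gives $U_{\nu}$ with $\Delta U_{\nu} = 1$ and $0 \leq U_{\nu} \leq C \delta^2$ in $G_{\nu}$. By interior estimates, $\abs{\nabla U_{\nu}} \leq C \delta$ on $\supp \theta_{\nu}$. The function $W = d^3 + \sum \theta_{\nu} U_{\nu}$ is positive in $D$, and near $\p D$
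\[
\Delta W = 1 + \Delta(d^3) + \sum (2 \nabla \theta_{\nu} \cdot \nabla U_{\nu} + U_{\nu} \Delta \theta_{\nu}) = 1 + O(\mu(\delta)).
\]
Put $f = \Delta W$ in $D$ and $f = 1$ on $K$, and use Lemma \ref{lem_ext}.
\end{proof}

For later use, given a real function $h_0 \in C(\p D)$ we define
\begin{equation} \label{h1}
h_1 = \sum h_0(z_{\nu}) \theta_{\nu}.
\end{equation}
By Lemma \ref{lem_partition}, $\abs{h_1} \leq \sup \abs{h_0}$, and $h_1$ extends continuously to $\ol{D}$ with boundary value $h_0$.

\section{Incident waves with zeros} \label{sec_zeros}

Let $D$ be a solid domain and let $u_0$ be a real incident wave. The contrast will be obtained by dividing by the total wave, so the equation has to be solved exactly near the zero set of that wave.

We first introduce two operators. Take a Whitney partition of unity $\sum \phi_i = 1$ in $D$. Thus there are points $x_i \in D$, with $\delta_i = \delta(x_i)$, such that
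\[
0 \leq \phi_i \in C^{\infty}_c(B(x_i,\delta_i/8)), \qquad \abs{\nabla^l \phi_i} \leq C_l \delta_i^{-l}, \qquad \int \phi_i \geq c \delta_i^n,
\]
and the balls $B_i = B(x_i,\delta_i/2)$ have bounded overlap. Let $\Phi$ be the fundamental solution of $\Delta$, and let $\psi \in C^{\infty}_c(B(0,1/4))$ be radial with integral one. By the mean value property, $\Gamma = \Phi - \Phi * \psi$ is supported in $B(0,1/4)$. Put $\psi_i = \delta_i^{-n} \psi(\,\cdot\,/\delta_i)$ and $\Gamma_i = \delta_i^{2-n} \Gamma(\,\cdot\,/\delta_i)$, and define
\begin{equation} \label{ST}
Tf = \sum_i \Gamma_i * (\phi_i f), \qquad Sf = \sum_i \psi_i * (\phi_i f).
\end{equation}
The $i$th terms are supported in $B_i$, and $\Delta T f = f - Sf$.

Since $u_0$ is real-analytic, we can fix $m$ so that $u_0$ vanishes to order at most $m$ at each point of $\ol{D}$. Write $N = N_{u_0}$. Then
\begin{equation} \label{Nlower}
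N(x,r) \geq c r^m, \qquad x \in \ol{D}, \quad 0 < r \leq \diam D.
\end{equation}
Together with Taylor's formula, this has two consequences. First, $N(y,r) \leq C N(x,r)$ for $x, y \in \ol{D}$ with $\abs{x-y} \leq 2r$. Second, if $y_j \in \ol{D}$ and $r_j \to 0$, then along a subsequence
\begin{equation} \label{Hlimit}
u_0(y_j + r_j \,\cdot\,)/N(y_j,r_j) \to H \quad \text{in $C^m_{\mathrm{loc}}(\mR^n)$},
\end{equation}
where $H$ is a nonzero harmonic polynomial of degree at most $m$. We measure the local size of the wave by
\[
\omega(x) = N(x,\delta(x)), \qquad x \in D.
\]
One has $\abs{u_0} \leq \omega$, and $\omega$ is comparable to $\omega(x)$ in $B(x,\delta(x)/2)$.

\begin{DefinitionNoNumber}
The pair $(D,u_0)$ is \emph{locally solvable} if there are a constant $A$ and a positive function $r(\eta)$ so that for every $G = G(z,r,\eta)$ with $r \leq r(\eta)$ there is a real function $U \in C^2(G)$ with
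\[
\abs{\Delta U - u_0} \leq \eta \,\omega, \qquad \abs{U} \leq A \delta^2 \omega \qquad \text{in $G$}.
\]
\end{DefinitionNoNumber}

\begin{Lemma} \label{lem_solvable}
If $K$ is asymptotically ellipsoidal, then $(D,u_0)$ is locally solvable.
\end{Lemma}

\begin{proof}
Let $F$ be the Taylor polynomial of $u_0$ of degree $m$ at $z$. In $G$ we have $N_{u_0 - F}(x,\delta(x)) \leq C r^{m+1}$ and $\omega \geq c (\eta r)^m$. Hence $N_{u_0-F}(x,\delta(x)) \leq \eta \,\omega(x)$ when $r$ is small. Apply Lemma \ref{lem_ell}(a) to $F$ and to the set $E$ of Lemma \ref{lem_window}.
\end{proof}

\begin{Proposition} \label{prop_real}
Let $(D,u_0)$ be locally solvable and let $h_0 \in C(\p D)$ be real. Then \eqref{ns} has a solution for some real $h \in C(\ol{D})$ with $h|_{\p D} = h_0$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{lem_partition} with the function $r(\eta)$ in the definition and with a small $\mu_0$, to be fixed last. Constants will not depend on $\mu_0$. Let $U_{\nu}$ be the local solution in $G_{\nu}$, let $h_1$ be as in \eqref{h1}, and put $W = \sum h_0(z_{\nu}) \theta_{\nu} U_{\nu}$. Interior estimates give $\abs{\nabla U_{\nu}} \leq C \delta \omega$ on $\supp \theta_{\nu}$. Writing $L = \Delta + \lambda^2 + h_1$ and
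\[
g = L(u_0 - W) = h_1 u_0 - \Delta W - (\lambda^2 + h_1) W,
\]
we obtain
\begin{equation} \label{approx}
\abs{W} + \delta \abs{\nabla W} \leq C \delta^2 \omega, \qquad \abs{W} + \abs{g} \leq C \mu(\delta) \omega.
\end{equation}

For every $\kappa \in (0,1)$ there is $\tau > 0$ so that
\begin{equation} \label{sublevel}
\abs{B_i \cap \{ \abs{u_0} \leq 2 \tau \omega \}} \leq \kappa \delta_i^n \qquad \text{for all $i$}.
\end{equation}
Indeed, if this failed along a sequence $\tau \to 0$, then either $u_0$ or one of the limits in \eqref{Hlimit} would vanish on a set of positive measure. Choose a continuous function $\beta: D \to [0,1]$ with $\beta = 1$ where $\abs{u_0} \leq \tau \omega$ and $\beta = 0$ where $\abs{u_0} \geq 2 \tau \omega$.

Let $\mathcal{X}$ be the Banach space of real $f \in C(D)$ with $f/\omega \to 0$ at $\p D$, normed by $\norm{f} = \sup \abs{f}/\omega$. We have $\abs{\Gamma} + \abs{\nabla \Gamma} \leq C \abs{x}^{1-n}$, and the integral of $\abs{x}^{1-n}$ over a set of measure $\kappa$ is at most $C \kappa^{1/n}$. Thus \eqref{sublevel} gives, at each $x \in D$,
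\begin{equation} \label{small}
\abs{S(\beta f)} + \delta^{-2} \abs{T(\beta f)} + \delta^{-1} \abs{\nabla T(\beta f)} \leq C \kappa^{1/n} \omega \max_{i:\, x \in B_i} \sup_{B_i} \frac{\abs{f}}{\omega}.
\end{equation}
Now $L T(\beta f) = \beta f + Rf$, where $Rf = -S(\beta f) + (\lambda^2 + h_1) T(\beta f)$. By \eqref{small} we can fix $\kappa$, and with it $\tau$, so that $R$ maps $\mathcal{X}$ to itself with norm at most $1/2$. Solve
\[
f + Rf = -g, \qquad \norm{f} \leq 2 \norm{g} \leq C \mu_0,
\]
and set $w = T(\beta f) - W$ and $u = u_0 + w$. Then $Lu = -(1-\beta) f$.

For small $\mu_0$, the estimates \eqref{approx} and \eqref{small} give $\abs{w} \leq \tau \omega/2$. Hence $\abs{u} \geq \tau \omega/2$ on the support of $1 - \beta$. The function
\[
h = h_1 + (1-\beta) f/u,
\]
where the last term is zero when $\beta = 1$, is therefore continuous in $D$. It tends to $h_0$ at $\p D$, and $h - h_1 = O(\mu_0)$. By construction $(\Delta + \lambda^2 + h) u = 0$ in $D$, and Lemma \ref{lem_ext} yields \eqref{ns}.
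\end{proof}

\section{Plane waves} \label{sec_plane}

In this section we prove the following result.

\begin{Proposition} \label{prop_plane}
Let $D$ be a solid domain with $K$ asymptotically ellipsoidal, let $u_0 = e^{i \lambda x_1}$, and let $h_0 \in C(\p D)$ be real. Then \eqref{ns} has a solution for some real $h \in C(\ol{D})$ with $h|_{\p D} = h_0$.
\end{Proposition}

We look for the total wave in the form $u = \sqrt{1+a}\; e^{i \lambda (x_1 + b)}$ with $a$ and $b$ real. If
\begin{equation} \label{current}
\mathcal{E}(a,b) := \dv((1+a)(e_1 + \nabla b)) = \p_1 a + \Delta b + \dv(a \nabla b) = 0,
\end{equation}
then $(\Delta + \lambda^2 + h) u = 0$ with the real function
\begin{equation} \label{hplane}
h = -\frac{\Delta a}{2(1+a)} + \frac{\abs{\nabla a}^2}{4(1+a)^2} + \lambda^2 (2 \p_1 b + \abs{\nabla b}^2).
\end{equation}
The linear part $\p_1 a + \Delta b$ is orthogonal to all harmonic functions of $x_2, \ldots, x_n$. For this reason errors will be removed with the help of the quadratic term. We need to write them in divergence form.

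\begin{Lemma} \label{lem_div}
Let $D$ be as in Proposition \ref{prop_plane}, and let $\mu$ be nondecreasing on $(0,\infty)$. If $\abs{g} \leq \mu(\delta) \delta^3$ and $\int_D g = 0$, then $g = \dv Y$ in $D$ for a vector field with $\abs{Y} \leq C \mu(C\delta) \delta^4$. Here $C$ depends only on $D$.
\end{Lemma}

\begin{proof}
There is $\delta_0 > 0$ so that for every $x$ with $0 < \delta(x) < \delta_0$ there is a unit vector $\xi$ with
\begin{equation} \label{climb}
\delta(x + t\xi) \geq \tfrac{1}{2} \max(\delta(x),t), \qquad 0 \leq t \leq 8 \delta(x).
\end{equation}
To see this, apply the definition of an asymptotically ellipsoidal set at a boundary point nearest to $x$, with $r = 20 \delta(x)$ and $\eps = 1/200$. In case (i) let $\xi$ point away from the nearest point of $E$, so that $\dist(x + t\xi,E) = \dist(x,E) + t$. In case (ii) let $\xi$ be a normal pointing away from the hyperplane, so that $\abs{x + t\xi - y}^2 \geq \abs{x-y}^2 + t^2$ for every $y$ in the hyperplane. In both cases \eqref{climb} follows.

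If $\delta_i < \delta_0$, choose a \emph{parent} $i'$ of $i$ with $x_i + 8 \delta_i \xi \in \supp \phi_{i'}$. Then $2 \delta_i \leq \delta_{i'} \leq C \delta_i$ and $\abs{x_i - x_{i'}} \leq C \delta_i$. The finitely many indices with $\delta_i \geq \delta_0$ are called roots. Let $m_i$ be the sum of $\int \phi_k g$ over $k = i$ and all descendants $k$ of $i$. These $\phi_k$ are supported in $B(x_i,C\delta_i) \cap \{ \delta \leq 2 \delta_i \}$, so $\abs{m_i} \leq C \mu(2\delta_i) \delta_i^{n+3}$. With $\hat{\phi}_i = \phi_i / \int \phi_i$ we have the locally finite decomposition
\[
g = \sum_i \Big( \phi_i g - \hat{\phi}_i \int \phi_i g \Big) + \sum_{\text{non-roots}} m_i (\hat{\phi}_i - \hat{\phi}_{i'}) + \sum_{\text{roots}} m_i \hat{\phi}_i.
\]

By Bogovski\u{\i}'s formula, a bounded function $f$ with integral zero in a ball of radius $r$ is the divergence of a field that is supported in the ball and bounded by $C r \sup \abs{f}$. We apply this in $B_i$ to the terms of the first sum. For the second sum we apply it in a chain of boundedly many balls along the segment in \eqref{climb}. The $i$th fields are bounded by $C \mu(2\delta_i) \delta_i^4$ and supported in $B(x_i,C\delta_i) \cap \{ \delta \geq c \delta_i \}$, and these sets have bounded overlap. The last sum has integral zero. Since $D$ is connected, it can be treated with a fixed finite chain of balls compactly contained in $D$, on which $C \delta \geq \diam D$.
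\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_plane}]
We use Lemma \ref{lem_partition} with $r(\eta)$ from Lemma \ref{lem_window}. Again $\mu_0$ is fixed last, and constants do not depend on it.

\emph{Step 1: an approximate solution.} Lemma \ref{lem_ell}(b) gives $V_{\nu}$ with $\Delta^2 V_{\nu} = 1$ and $\abs{V_{\nu}} \leq C \delta^4$ in $G_{\nu}$. Put $V = -2 \sum h_0(z_{\nu}) \theta_{\nu} V_{\nu}$. By interior estimates,
\[
\abs{\nabla^l V} \leq C_l \delta^{4-l}, \qquad \abs{\Delta^2 V + 2 h_1} + \delta \abs{\nabla \Delta^2 V} \leq C \mu(\delta).
\]
The functions $\bar{a} = \Delta V$ and $\bar{b} = -\p_1 V$ satisfy $\p_1 \bar{a} + \Delta \bar{b} = 0$ and
\begin{align*}
\dv(\bar{a} \nabla \bar{b}) &= \tfrac{1}{2} \Delta(\bar{a} \bar{b}) + \tfrac{1}{2} (\bar{a} \Delta \bar{b} - \bar{b} \Delta \bar{a}) \\
&= \tfrac{1}{2} \Delta(\bar{a} \bar{b}) + \p_1 \big( \tfrac{1}{2} V \Delta^2 V - \tfrac{1}{4} \bar{a}^2 \big) - \tfrac{1}{2} V \p_1 \Delta^2 V.
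\end{align*}
We therefore set
\[
a_0 = \bar{a} + \tfrac{1}{4} \bar{a}^2 - \tfrac{1}{2} V \Delta^2 V, \qquad b_0 = \bar{b} - \tfrac{1}{2} \bar{a} \bar{b}.
\]
Then $\mathcal{E}(a_0,b_0) = -\frac{1}{2} V \p_1 \Delta^2 V + O(\delta^5)$. All these functions are supported where $\delta \leq \mu(\delta)$, and so
\begin{equation} \label{a0}
\begin{gathered}
\abs{\nabla^l a_0} \leq C_l \delta^{2-l}, \qquad \abs{\nabla^l b_0} \leq C_l \delta^{3-l}, \\
\abs{\Delta a_0 + 2 h_1} \leq C \mu(\delta), \qquad \abs{\mathcal{E}(a_0,b_0)} \leq C \mu(\delta) \delta^3.
\end{gathered}
\end{equation}
The error $\mathcal{E}(a_0,b_0)$ is the divergence of a field of size $O(\delta^2)$. Testing with $\zeta(d/\eps)$ shows that its integral is zero. By Lemma \ref{lem_div}, for some $C_1 \geq 1$,
\[
\mathcal{E}(a_0,b_0) = \dv Y_0, \qquad \abs{Y_0} \leq C_1 \mu(C_1 \delta) \delta^4.
\]

Let $\kappa$ be the least concave majorant of $t \mapsto 2 C_1 \mu(C_1 t)$ on $(0,\infty)$, and put $\Lambda(x) = \kappa(\delta(x))^{-1/6}$. Then $\Lambda \to \infty$ at $\p D$, and $\inf \Lambda \to \infty$ as $\mu_0 \to 0$. By concavity, $\Lambda(x)$ and $\Lambda(y)$ are comparable whenever $\delta(x)$ and $\delta(y)$ are. Moreover,
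\begin{equation} \label{Lambda}
\abs{Y_0} \leq \tfrac{1}{2} \Lambda^{-6} \delta^4, \qquad \mu(\delta) \leq \Lambda^{-6}, \qquad \delta \leq \Lambda^{-6} \text{ on $\supp V$}.
\end{equation}

\emph{Step 2: oscillations with prescribed mean flux.} For a real test function $\Psi$ let
\[
P(\Psi) = -\int \Delta \Psi \,\nabla \p_1 \Psi \,dx = -(2\pi)^{-n} \int \abs{\xi}^2 \xi_1 \xi \,\abs{\hat{\Psi}(\xi)}^2 \,d\xi \in \mR^n.
\]
Let $2 \leq k \leq n$, and let $\Psi$ be $(\p_1 \mp \p_k)^2$ applied to a nonzero radial test function. By parity, $P_j(\Psi) = 0$ for $j \neq 1,k$, and $\pm P_k(\Psi) > 0$. We can thus fix functions $\Psi_k^{\pm} \in C^{\infty}_c((0,1)^n)$ that have disjoint supports, are orthogonal to affine functions, and satisfy $P(\Psi_k^{\pm}) \in \pm e_k + \mR e_1$.

By subdividing Whitney cubes, we partition $D$ into cubes $Q = c_Q + \ell_Q [0,1)^n$ with $\ell_Q$ comparable to $\delta/\Lambda$ on $Q$. Let $Y$ be a measurable vector field with $\abs{Y} \leq \Lambda^{-6} \delta^4$. If $p$ is the mean of $Y$ over $Q$, define in $Q$
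\[
V_1(x) = \ell_Q^2 \sum_{k=2}^n \sum_{\pm} \sqrt{\max(\pm p_k,0)} \; \Psi_k^{\pm} \Big( \frac{x - c_Q}{\ell_Q} \Big), \qquad b_1 = -\p_1 V_1.
\]
The mean of $\Delta V_1 \nabla b_1$ over $Q$ lies in $p + \mR e_1$ and is $O(\abs{p})$. Let $t$ be the multiple of a fixed bump function, rescaled to $Q$, for which
\[
Z_1 := t e_1 + \Delta V_1 \nabla b_1 - Y
\]
has mean zero over $Q$. This defines $V_1, t \in C^{\infty}(D)$ with
\begin{equation} \label{V1}
\abs{\nabla^l V_1} \leq C_l \Lambda^{l-5} \delta^{4-l}, \qquad \abs{\nabla^l t} \leq C_l \Lambda^{l-6} \delta^{4-l}.
\end{equation}

We take $a = a_0 + \Delta V_1 + t$ and $b = b_0 + b_1 + b_2$, with $b_2$ still unknown. Expanding \eqref{current} gives
\begin{equation} \label{expanded}
\mathcal{E}(a,b) = \Delta b_2 + \dv(Y_0 + Y + Z + a \nabla b_2),
\end{equation}
where $Z = Z_1 + Z_2 + Z_3$ and
\[
Z_2 = a_0 \nabla b_1 + \Delta V_1 \nabla b_0, \qquad Z_3 = t \nabla(b_0 + b_1).
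\]
We claim that, with $S$ as in \eqref{ST},
\begin{equation} \label{Zbounds}
\abs{a} \leq C \Lambda^{-3} \delta, \qquad \abs{Z} \leq C \Lambda^{-6} \delta^3, \qquad \abs{SZ} \leq C \Lambda^{-7} \delta^4.
\end{equation}
The first two bounds follow from \eqref{a0}--\eqref{V1}, as does $\abs{Z_3} \leq C \Lambda^{-9} \delta^4$. For the third, note that $SZ(x)$ is a sum of boundedly many integrals $\int Z \varphi$, where $\varphi = \psi_i(x - \,\cdot\,) \phi_i$ satisfies $\abs{\nabla^l \varphi} \leq C_l \delta_i^{-n-l}$.

The field $Z_1$ is $O(\Lambda^{-6} \delta^4)$ and has mean zero on each $Q$, while $\varphi$ oscillates by $O(\delta^{-n}/\Lambda)$ on $Q$. Hence $\int Z_1 \varphi = O(\Lambda^{-7} \delta^4)$. Next,
\[
\int Z_2 \varphi = \int V_1 \big[ \Delta(\varphi \nabla b_0) - \nabla \p_1 (a_0 \varphi) \big].
\]
The second derivatives of the bracket are $O(\delta^{-n-2})$, and $V_1$ is orthogonal to affine functions on each $Q$. The integral is therefore $O(\Lambda^{-5} \delta^4 \cdot (\delta/\Lambda)^2 \delta^{-2}) = O(\Lambda^{-7} \delta^4)$. This proves \eqref{Zbounds}.

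\emph{Step 3: the exact solution.} Write $\langle X \rangle_i$ for the root mean square of $X$ over $B_i$, and $\Lambda_i = \Lambda(x_i)$. Let $\mathcal{C}$ be the set of pairs of vector fields $(Y,X)$ with
\[
\abs{Y} \leq \Lambda^{-6} \delta^4 \text{ a.e.}, \qquad \langle X \rangle_i \leq A \Lambda_i^{-6} \delta_i^3 \text{ for all $i$}.
\]
This set is closed, bounded and convex in $L^2(D)$, hence compact and metrizable in the weak topology. With $a$ and $Z$ determined by $Y$ as in Step 2, define
\[
Y' = -Y_0 - S(Z + aX), \qquad X' = -\nabla \dv T(Z + aX).
\]
The Hessian and the Laplacian of a compactly supported function have equal $L^2$ norms, so $\norm{\nabla^2 \Gamma_i * f}_{L^2} \leq C \norm{f}_{L^2}$. From \eqref{Lambda} and \eqref{Zbounds} we get
\[
\abs{Y'} \leq \Big( \frac{1}{2} + \frac{C_2(1+A)}{\Lambda} \Big) \Lambda^{-6} \delta^4, \qquad \langle X' \rangle_i \leq C_2 (1 + A \Lambda_i^{-3}) \Lambda_i^{-6} \delta_i^3,
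\]
where $C_2$ is independent of $A$. Take $A = 2C_2$ and then $\mu_0$ small. Then $(Y,X) \mapsto (Y',X')$ maps $\mathcal{C}$ into itself, and $\abs{a} \leq 1/2$.

On a compact subset of $D$, the functions $a$ and $Z + Y$ depend continuously, in the uniform norm, on finitely many means of $Y$. The map is thus weakly continuous, and it has a fixed point by the Schauder--Tychonoff theorem. Put $b_2 = -\dv T(Z + aX)$. Then $\nabla b_2 = X$ and
\[
\Delta b_2 = -\dv \big( Z + aX - S(Z + aX) \big) = -\dv(Z + a \nabla b_2 + Y_0 + Y).
\]
By \eqref{expanded}, $\mathcal{E}(a,b) = 0$.

\emph{Step 4: the contrast.} The function $a$ is smooth in $D$, and \eqref{a0}--\eqref{V1} give
\[
\abs{a} + \delta \abs{\nabla a} \leq C \delta^2, \qquad \abs{a} + \abs{\nabla a} + \abs{\Delta a + 2 h_1} \leq C/\Lambda.
\]
Also $\langle b_2 \rangle_i \leq C \Lambda_i^{-6} \delta_i^4$, so that $\langle b \rangle_i \leq C \delta_i^2/\Lambda_i$. Since $\Delta b = -(1+a)^{-1} \nabla a \cdot (e_1 + \nabla b)$, the function $b$ is smooth in $D$, and interior estimates yield $\abs{b} + \delta \abs{\nabla b} \leq C \delta^2/\Lambda$. Formula \eqref{hplane} now shows that $h = h_1 + O(1/\Lambda)$. Thus $h \in C(\ol{D})$ and $h|_{\p D} = h_0$. Finally, Lemma \ref{lem_ext} applies to $w = u - u_0$ and gives \eqref{ns}.
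\end{proof}

\section{Free boundary methods} \label{sec_fb}

We turn to the necessary conditions. If $D$ is solid and \eqref{ns} holds, then $w \in W^{2,p}(\mR^n)$ for all $p < \infty$ by elliptic regularity. Since $K$ is the closure of $\mR^n \setminus \ol{D}$, the function $v = w$ has the following properties:
\begin{equation} \label{class}
v \in C^1_c(\mR^n), \qquad \Delta v \in L^{\infty}(\mR^n), \qquad v = \abs{\nabla v} = 0 \text{ on $K$}.
\end{equation}
For such $v$ and any ball $B(x,r)$ there is a harmonic polynomial $P$ of degree at most two with
\begin{equation} \label{zygmund}
\abs{v - P} + r \abs{\nabla(v-P)} \leq C r^2 \norm{\Delta v}_{L^{\infty}} \quad \text{in $B(x,r)$}.
\end{equation}
Indeed, write $v = \Phi * \Delta v$ and split $\Delta v$ along $\p B(x,2r)$. The inner part contributes $O(r)$ to the gradient, and the outer part contributes a harmonic function with third derivatives $O(1/r)$.

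\begin{Lemma} \label{lem_blowups}
Let $D$ be a bounded open set. Then $K$ is asymptotically ellipsoidal if and only if each blow-up of $K$ is contained in a hyperplane or is a limit of ellipsoids.
\end{Lemma}

\begin{proof}
Suppose that both (i) and (ii) fail for some $\eps$ along a sequence $z_j \in \p D$, $r_j \to 0$. A subsequence of $(K - z_j)/r_j$ converges by the Arzel\`a--Ascoli theorem, and its limit is of neither type. Conversely, let $K$ be asymptotically ellipsoidal, and suppose that a blow-up $E$ contains $n+1$ affinely independent points. If $R$ is large and then $\eps$ is small, (ii) fails in $B(z_j,Rr_j)$ for large $j$. Hence (i) holds there, and $E$ is a limit of ellipsoids.
\end{proof}

We will use the classification of null quadrature domains in the following form.

\begin{Theorem}[\cite{CKS, KM, EFW}] \label{thm_EFW}
Let $E \neq \mR^n$ be a closed set of positive measure. Suppose that $U \in C^1(\mR^n)$ satisfies $\Delta U = \chi_{\mR^n \setminus E}$, $U = \abs{\nabla U} = 0$ on $E$, and $U = O(\abs{x}^2 \log \abs{x})$ at infinity. Then $E$ is a half space, an ellipsoid, a solid paraboloid, or a cylinder over a lower dimensional ellipsoid or paraboloid.
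\end{Theorem}

Here Karp and Margulis \cite{KM} prove that $U$ grows at most quadratically. By \cite[Theorem II]{CKS} it is then nonnegative and convex. The convex set $\{ U = 0 \}$ differs from its closed subset $E$ by a null set, hence equals $E$, and \cite[Theorem 1.1]{EFW} applies. All the sets in the list are limits of ellipsoids, and so is $\mR^n$.

\begin{Proposition} \label{prop_necessary}
Let $D$ be a bounded open set, let $z_0 \in \p D$, and let $v$ be real and satisfy \eqref{class}. Suppose that $\Delta v(x) \to 1$ as $x \to z_0$ in $D$. Then every blow-up $E = \lim (K - z_j)/r_j$ with $z_j \to z_0$ is contained in a hyperplane or is a limit of ellipsoids.
\end{Proposition}

\begin{proof}
Let $v_j(x) = r_j^{-2} v(z_j + r_j x)$. Comparing the polynomials in \eqref{zygmund} on successive dyadic balls, we find polynomials $P_j$ of degree at most two with
\[
\abs{v_j - P_j} \leq C (1 + \abs{x})^2 \log(2 + \abs{x}).
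\]
The functions $v_j - P_j$ have bounded Laplacians, so they are precompact in $C^1_{\mathrm{loc}}$. We pass to subsequences freely.

If $\norm{P_j} \to \infty$, then $v_j/\norm{P_j}$ converges in $C^1_{\mathrm{loc}}$ to a nonzero polynomial $P$ of degree at most two, and $P = \abs{\nabla P} = 0$ on $E$. Since $0 \in E$, $P$ is a nonzero quadratic form and $E$ lies in its kernel.

If $P_j$ is bounded, then $v_j \to U$ in $C^1_{\mathrm{loc}}$ and weakly in $H^2_{\mathrm{loc}}$. We have $\Delta U = 1$ outside $E$ and $U = \abs{\nabla U} = 0$ on $E$. Thus $\nabla^2 U = 0$ a.e.\ on $E$, and $\Delta U = \chi_{\mR^n \setminus E}$. If $\abs{E} = 0$, then $U$ is a nonzero quadratic form by Liouville's theorem, and $E$ lies in its kernel. Otherwise $E = \mR^n$ or Theorem \ref{thm_EFW} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Assume (a). Then (c) follows from Proposition \ref{prop_plane} after a rotation, and (d) follows from Lemma \ref{lem_solvable} and Proposition \ref{prop_real}. In both cases we extend $h$ to a bounded continuous function on $\mR^n$. Clearly (c) implies (b).

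Assume (b) or (d), and let $z_0 \in \p D$. Then \eqref{ns} holds for some continuous contrast, some real $w$, and some real wave with $u_0(z_0) = 1$. In case (b) this follows by multiplying by a constant and taking real parts. In case (d) we use $u_0 = \cos(\lambda (x - z_0) \cdot e_1)$. Proposition \ref{prop_necessary} applies to $v = -w/h(z_0)$. Since $\p D$ is compact, Lemma \ref{lem_blowups} gives (a).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm_obstacle}]
Clearly (c) implies (b). If (b) holds, multiply $W$ by a cutoff function equal to one near $\p D$, and divide by $f(z_0)$. Proposition \ref{prop_necessary} and Lemma \ref{lem_blowups} give (a).
\end{proof}

\begin{Example} \label{ex_cusp}
Let $\Sigma \subset \mR^{n-1}$ be a convex body with $C^1$ boundary, and let $\gamma > 1$. Suppose that $D$ is a $C^1$ domain except at $0$, and that $K = \{ x_n \geq 0,\ x' \in x_n^{\gamma} \Sigma \}$ near $0$. Consider a blow-up with $z_j \to 0$, and let $t_j$ be the last coordinate of $z_j$. If $t_j^{\gamma}/r_j \to \infty$, the limit is a half space. If $t_j^{\gamma}/r_j \to 0$, it lies in a line. If $t_j^{\gamma}/r_j$ has a finite positive limit, we obtain a homothetic copy of $\Sigma \times \mR$. Taking cross sections shows that this cylinder is a limit of ellipsoids exactly when $\Sigma$ is an ellipsoid. Hence the conditions of Theorem \ref{thm_main} hold if and only if $\Sigma$ is an ellipsoid. For $n = 2$ they hold for all such cusps.
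\end{Example}

For Theorem \ref{thm_blowup} we need a growth estimate.

\begin{Lemma} \label{lem_growth}
Let $s > n-2$ and $c, \eps > 0$. Suppose that $v \in C^1(B(z,2r))$ vanishes with its gradient on a compact set $F \subset \ol{B}(z,r)$ with $\mathcal{H}^s_{\infty}(F) \geq c r^s$. Then
\[
\sup_{B(z,r)} \abs{v} \leq \eps \sup_{B(z,2r)} \abs{v} + C r^2 \norm{\Delta v}_{L^{\infty}(B(z,2r))}, \qquad C = C(n,s,c,\eps).
\]
\end{Lemma}

\begin{proof}
We may take $z = 0$ and $r = 1$. If the claim fails, there are $v_j$ and $F_j$ with $\sup_{B(0,1)} \abs{v_j} = 1$, $\abs{v_j} \leq 1/\eps$ and $\norm{\Delta v_j}_{L^{\infty}} \to 0$. A subsequence converges in $C^1_{\mathrm{loc}}$ to a nonzero harmonic function $v$, which vanishes with its gradient on a Hausdorff limit $F$ of the $F_j$. Any open cover of $F$ covers $F_j$ for large $j$, so $\mathcal{H}^s_{\infty}(F) \geq c$.

However, the set $\{ v = \abs{\nabla v} = 0 \}$ has dimension at most $n-2$. Indeed, at a zero of order $k \geq 2$, some derivative of $v$ of order $k-2$ has a nonzero trace-free Hessian, whose rank is at least two. The nearby zeros of order $k$ thus lie in a manifold of codimension two. This is a contradiction.
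\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_blowup}]
By \eqref{Hlimit} we may normalize blow-ups by $N_j = N(z_j,r_j)$, which only multiplies $H$ by a constant.

Suppose that \eqref{ns} holds with a continuous contrast. For $z \in \p D$ let $q(r) = \sup_{B(z,r)} \abs{w}/(r^2 N(z,r))$. Since $N(z,2r) \leq 2^m N(z,r)$, Lemma \ref{lem_growth} with $\eps = 2^{-m-4}$ gives
\[
q(r) \leq 2^{m+2} (\eps + C r^2) q(2r) + C \leq \tfrac{1}{2} q(2r) + C
\]
for small $r$. By iteration $q$ is bounded for small $r$, uniformly in $z$. The functions $-w(z_j + r_j x)/(h(z_j) r_j^2 N_j)$ are thus bounded by $C R^2 N(z_j,Rr_j)/N_j$ in $B(0,R)$ for large $j$. Their Laplacians equal $H + o(1)$ outside $(K - z_j)/r_j$ and vanish a.e.\ on that set. As in Proposition \ref{prop_necessary}, a subsequence converges to a solution $U$ of \eqref{model}. It satisfies $\abs{U} \leq C R^2 N_H(0,R)$ in $B(0,R)$, which is the required growth.

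Conversely, suppose that every blow-up $(E,H)$ has a solution $U$, which we may take to be real. The covering argument in Lemma \ref{lem_growth} shows that $E$ is thick with the same constants as $K$. For $y \in E$ the quotient $q(r) = \sup_{B(y,r)} \abs{U}/(r^2 N_H(y,r))$ therefore satisfies $q(r) \leq \frac{1}{2} q(2r) + C$ for all $r > 0$. It is bounded as $r \to \infty$, so $q \leq 2C$. With $\rho = \dist(\,\cdot\,,E)$ it follows that
\begin{equation} \label{uniform}
\abs{U(x)} \leq A_0 \,\rho(x)^2 N_H(x,\rho(x)),
\end{equation}
where $A_0$ is the same for all blow-ups.

We claim that $(D,u_0)$ is locally solvable with $A = 2A_0$. If not, the required function fails to exist in $G(z_j,r_j,\eta)$ for some fixed $\eta$ and some $z_j \in \p D$, $r_j \to 0$. Pass to a blow-up $(E,H)$. Uniformly for $z_j + r_j x \in G(z_j,r_j,\eta)$, the quantities $\delta/r_j$, $u_0/N_j$ and $\omega/N_j$ at that point differ by $o(1)$ from $\rho(x)$, $H(x)$ and $N_H(x,\rho(x))$, respectively. The first and the last of these are bounded below. By \eqref{uniform}, the function $r_j^2 N_j U((\,\cdot\, - z_j)/r_j)$ has the required properties for large $j$. This contradiction proves the claim, and Proposition \ref{prop_real} finishes the proof.
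\end{proof}

\section{Bounded contrasts} \label{sec_bounded}

Write $D_0 = \{ 0 < \delta < \delta_0 \}$, where $\delta_0$ may be decreased finitely many times. We recall a standard fact about the obstacle problem \cite[Chapter IV]{KS}. Let $\Omega$ be a smooth bounded open set, $\Psi \in C^{\infty}(\ol{\Omega})$ and $\gamma \in \mR$. Then there is $V$, in $W^{2,p}(\Omega)$ for all $p < \infty$, with
\begin{equation} \label{obst}
\begin{gathered}
V \leq \Psi, \qquad V = \Psi \text{ on $\p \Omega$}, \\
\gamma \leq \Delta V \leq \max(\gamma,\Delta \Psi), \qquad \Delta V = \gamma \text{ in $\{ V < \Psi \}$}.
\end{gathered}
\end{equation}
We will use this with $\Psi = A d^2$, whose Laplacian is bounded, and with sets $\Omega \Subset D_0$ that exhaust $D_0$.

\begin{proof}[Proof of Theorem \ref{thm_bounded}]
Note that (c) implies $\abs{\nabla W} \leq C \delta$ by interior estimates.

(c) $\Rightarrow$ (a). Multiplying by a cutoff function, we may assume that $W$ is defined in $D$, satisfies $0 \leq W \leq 1/2$, and is supported in a thin collar of $\p D$ where $\abs{u_0} \geq c$. By Lemma \ref{lem_ext}, $w = -u_0 W$ solves \eqref{ns} with
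\[
h = \frac{\Delta W + 2 u_0^{-1} \nabla u_0 \cdot \nabla W}{1 - W} \text{ in $D$}, \qquad h = 1 \text{ on $K$}.
\]
This function is bounded, and it has a positive lower bound near $\p D$.

(a) $\Rightarrow$ (c). We may take $w$ real. In $D$ we have $\Delta(w/u_0) = -h + o(1)$ as $\delta \to 0$. After cutting off a multiple of $w/u_0$ we thus obtain $v$ satisfying \eqref{class} and $\Delta v \geq 2$ in $D_0$. This function need not be positive, nor $O(\delta^2)$. We first correct its growth.

Let $P_i$ be the polynomial in \eqref{zygmund} for $B(x_i,2\delta_i)$, and put
\[
\tilde{v} = \sum \phi_i P_i, \qquad R = (1 + \abs{\nabla^2 \tilde{v}}^2)^{1/2},
\]
with the Hilbert--Schmidt norm. Neighboring polynomials differ by $O(\delta_i^2)$ on $B_i$, so $\abs{\nabla^l(\tilde{v} - P_i)} \leq C_l \delta^{2-l}$ in $B_i$. Since $B(x_i,2\delta_i)$ meets $K$, at some point of this ball $\abs{P_i} + \delta_i \abs{\nabla P_i} \leq C \delta_i^2$. It follows that
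\[
\delta \abs{\nabla^3 \tilde{v}} + \delta \abs{\nabla R} + \delta^2 \abs{\nabla^2 R} \leq C, \qquad \abs{v} + \delta \abs{\nabla v} + \delta \abs{\nabla \tilde{v}} \leq C R \delta^2.
\]
In particular $\Delta \abs{\nabla \tilde{v}}^2 = 2 \abs{\nabla^2 \tilde{v}}^2 + 2 \nabla \tilde{v} \cdot \nabla \Delta \tilde{v} = 2R^2 + O(R)$. Hence $v_1 = \abs{\nabla \tilde{v}}^2/R^2$ satisfies
\[
\abs{v_1} + \delta \abs{\nabla v_1} \leq C \delta^2, \qquad \Delta v_1 = 2 + O(1/R).
\]
We replace $v$ by $v_1$ where $R$ is large. Let $\theta = \zeta(L^{-1} \log R)$ with a large constant $L$, so that $\delta \abs{\nabla \theta} + \delta^2 \abs{\Delta \theta} \leq C/(LR)$. Then $v_2 = (1-\theta) v + \theta v_1$ has Laplacian $(1-\theta) \Delta v + \theta \Delta v_1 + O(1/L)$. For a fixed large $L$ we get
\[
\abs{v_2} \leq C \delta^2, \qquad 1 \leq \Delta v_2 \leq C \qquad \text{in $D_0$}.
\]

Next we correct the sign. Let $0 < \delta(x) < \delta_0/2$ and let $t > 0$ be a small constant. There is a point $x'$ with $\abs{x' - x} = (1-t) \delta(x)$ and $\delta(x') = t \delta(x)$. The function $v_2 - \abs{\,\cdot\, - x}^2/2n$ is subharmonic, so for some $y$ with $\abs{y-x} = (1-t^2) \delta(x)$,
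\[
v_2(y) \geq v_2(x') + \frac{t}{2n} \delta(x)^2 \geq \Big( \frac{t}{2n} - C t^2 \Big) \delta(x)^2 \geq c \,\delta(x)^2.
\]
Solve \eqref{obst} with $\gamma = 0$ and $\Psi = A d^2 \geq \abs{v_2}$. The maximum principle in $\{ V < \Psi \}$ gives $V \geq \max(v_2,0)$. Also $0 \leq \Delta V \leq C \delta^{-2} V$, because $\Delta V = 0$ where $V < \Psi$. Once $\Omega$ contains $B(x,(1 - t^2/2) \delta(x))$, Harnack's inequality in this ball yields $V(x) \geq c V(y) \geq c \,\delta(x)^2$.

Letting $\Omega$ exhaust $D_0$, we obtain a subsequential limit $V$ with $c \delta^2 \leq V \leq C \delta^2$ and $0 \leq \Delta V \leq C$ near $\p D$. The sum of $v_2$ and a large multiple of $V$ satisfies (c).

(c) $\Rightarrow$ (b). Since $\abs{\nabla W}^2 \leq C W$, for small $\eps \in (0,1/2)$ we have
\begin{equation} \label{sub}
\Delta(W^{1-\eps}) = (1-\eps) W^{-\eps} (\Delta W - \eps \abs{\nabla W}^2/W) \geq 0.
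\end{equation}
Put $\alpha = 2 - 2\eps$. The sub-mean value inequality gives $c \leq M^{\alpha} p_M(x) + M^{-\alpha}$ whenever $M \delta(x) < \delta_0$. As $\alpha < 2$, this implies $p_M(x) \geq 2M^{-2}$ for a fixed large $M$.

(b) $\Rightarrow$ (c). Let $X_t$ be Brownian motion with generator $\Delta$ started at $x$. Let $\tau$ be its exit time from the layer $\{ \delta(x)/M < \delta < M \delta(x) \}$. Every point of the layer is within distance $M \delta(x)$ of a ball of radius $\delta(x)/M$ that misses the layer. In each time interval of length $\delta(x)^2$ the motion therefore leaves with probability at least $c_M > 0$, and so $\mE \tau \leq C_M \delta(x)^2$. On the other hand, (b) gives $\mE \,\delta(X_{\tau})^2 \geq (1+c) \delta(x)^2$ for $x \in D_0$. Hence for some $c_0 > 0$
\begin{equation} \label{stage}
\mE [\delta(X_{\tau})^2 - c_0 \tau] \geq \delta(x)^2, \qquad x \in D_0.
\end{equation}

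Let $O \Subset D_0$ be open, let $x \in O$, and let $\sigma$ be the exit time from $O$. Define $\tau_0 = 0$, and let $\tau_{k+1}$ be the first exit after $\tau_k$ from the layer associated with $X_{\tau_k}$. Let $I$ be the first index with $\tau_I \geq \sigma$. It is finite a.s., because $\log \delta(X_t)$ is uniformly continuous on $[0,\sigma]$.

By \eqref{stage} and the strong Markov property, the sequence $\delta(X_{\tau_k})^2 - c_0 \tau_k$ stopped at $k = I$ is a submartingale, and it is bounded above. Since $\tau_{I-1} < \sigma \leq \tau_I$, we have $\delta(X_{\tau_I}) \leq M^2 \delta(X_{\sigma})$. Fatou's lemma now gives
\begin{equation} \label{exit}
\mE [M^4 \delta(X_{\sigma})^2 - c_0 \sigma] \geq \delta(x)^2.
\end{equation}

Solve \eqref{obst} with $\gamma = 1$ and $\Psi = A d^2 \geq M^4 \delta^2/c_0$, and take $O = \{ V < \Psi \}$. For $x \in O$, Dynkin's formula and \eqref{exit} give $V(x) = \mE[\Psi(X_{\sigma}) - \sigma] \geq \delta(x)^2/c_0$. The same bound holds where $V = \Psi$. As $\Omega$ exhausts $D_0$, a subsequence of these functions converges to a function $W$ as in (c).
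\end{proof}

\begin{Corollary} \label{cor_cones}
Let $D$ be a solid domain and let $\Gamma_0 = \{ x_n > \abs{x'}/\sqrt{n-1} \}$.
\begin{enumerate}
\item[(a)] Suppose that there are $r_0 > 0$ and a circular cone $\Gamma$ strictly wider than $\Gamma_0$ so that, for each $x \in D$ near $\p D$, some rotation $\Gamma_x$ of $\Gamma$ satisfies $(x + \Gamma_x) \cap B(x,r_0) \subset D$. Then conditions {\rm (b)} and {\rm (c)} of Theorem \ref{thm_bounded} hold.
\item[(b)] If $0 \in \p D$ and $D \cap B(0,r_0) \subset \Gamma_0$ for some $r_0 > 0$, then they fail.
\end{enumerate}
\end{Corollary}

\begin{proof}
The harmonic polynomial $Q = (n-1) x_n^2 - \abs{x'}^2$ is positive in $\Gamma_0$ and vanishes on $\p \Gamma_0$.

(a) A circular cone strictly between $\Gamma_0$ and $\Gamma$ therefore carries a positive harmonic function that vanishes on its boundary and is homogeneous of some degree $\alpha < 2$. Place this cone along the axis of $x + \Gamma_x$, with its vertex behind $x$ at a distance equal to a small fixed multiple of $\delta(x)$. Its points $y$ in $B(x,r_0/2)$ satisfy $\delta(y) \geq c (\delta(x) + \abs{y-x})$. By comparison with the homogeneous function, Brownian motion from $x$ reaches the distance $M \delta(x)/c$ inside this cone with probability at least $c' M^{-\alpha}$. Thus $p_M(x) \geq c' M^{-\alpha} \geq 2M^{-2}$ when $M$ is large and $\delta(x)$ is small.

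(b) Suppose that $W$ exists, and let $r_1 < r_0$ be small. On $D \cap \p B(0,r_1)$ we have $W^{1-\eps} \leq C \delta \leq C' Q$. By \eqref{sub} and the maximum principle, $W^{1-\eps} \leq C' Q$ in $D \cap B(0,r_1)$, so $W = o(\abs{x}^2)$ at $0$. On the other hand, take $x \in D$ close to $0$ and apply the maximum principle to $W - c \abs{\,\cdot\, - x}^2$ in $D \cap B(x,r)$. This gives $\sup_{D \cap B(0,2r)} W \geq c r^2$ for all small $r$, which is a contradiction.
\end{proof}

\begin{Remark} \label{rem_sign}
If the contrast is neither continuous nor of one sign, the shape plays no role. Let $\varphi \in C^{1,1}(\mR^n)$ be the radial function supported in the closed unit ball with $\Delta \varphi = 1$ for $\abs{x} < 2^{-1/n}$ and $\Delta \varphi = -1$ for $2^{-1/n} < \abs{x} < 1$. Let $D$ be any solid domain and $u_0$ any real incident wave. By Vitali's theorem, almost all of $D$ is covered by disjoint balls $B(y_k,r_k) \subset D$ such that $(1+\lambda^2) r_k^2 \sup \abs{\varphi} \leq 1/4$, $u_0(y_k) \neq 0$, and $1/2 \leq u_0/u_0(y_k) \leq 2$ on the $k$th ball. Put
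\[
w = \sum_k u_0(y_k) \,r_k^2 \,\varphi \Big( \frac{x - y_k}{r_k} \Big), \qquad h = -\frac{(\Delta + \lambda^2) w}{u_0 + w} \text{ on the balls},
\]
and $h = 1$ elsewhere. Then \eqref{ns} holds, and $1/3 \leq \abs{h} \leq 5$ a.e.
\end{Remark}

\end{document}
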